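# Superspecial curves of genus 4 in characteristics 5 and 7, without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kudo and Harashita determined the superspecial curves of genus 4 over $\mathbb F_{25}$ and proved that there is none in characteristic 7. Their proof solves about 1.7 million polynomial systems by computer. We prove both theorems by hand. In characteristic 7, the mass formula forces such a curve to have at least three automorphisms, and short geometric arguments show that it has at most two. In characteristic 5, Frobenius forces the trigonal map to be cyclic, and the equation can then be read off.

## 1. Introduction

Curves are smooth, projective and geometrically connected. A curve in characteristic $p$ is *superspecial* if its Jacobian is geometrically isomorphic to a product of supersingular elliptic curves. We give new proofs of the two main theorems of Kudo and Harashita [KH].

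**Theorem A.** *Every superspecial curve of genus $4$ over $\mathbb F_{25}$ is $\mathbb F_{25}$-isomorphic to*
$$2yw+z^2=0,\qquad x^3+a_1y^3+a_2w^3+a_3zw^2=0$$
*in $\mathbf P^3$, for some $a_1,a_2\in\mathbb F_{25}^\times$ and $a_3\in\mathbb F_{25}$.*

**Theorem B.** *There is no superspecial curve of genus $4$ in characteristic $7$.*

**Previous work.** Ekedahl [E] proved that a superspecial curve has genus at most $p(p-1)/2$. He also excluded hyperelliptic superspecial curves of genus 4 for $p\le7$. Theorem B answers the genus 4 case of a question of his in the negative.

The proof in [KH] puts the canonical model into normal forms and solves the Hasse–Witt equations with Gröbner bases. It treats 70,464 systems for Theorem A and 1,627,008 systems for Theorem B, the latter in about six days of machine time. The sequel [KH2] is also computational. I know of no earlier computer-free proof of Theorem B, and the recent account [O] cites [KH] for it.

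In characteristic 5, Fuhrmann, Garcia and Torres [FGT] had proved without a computer that the maximal curve of genus 4 over $\mathbb F_{25}$ is unique. This is a case of their classification of maximal curves of genus $(q-1)^2/4$ over $\mathbb F_{q^2}$. With Ekedahl's descent theorem, it determines the curves of Theorem A over the algebraic closure.

**What is new.** The statements are those of [KH], and the contribution is the proofs. The main new observation is that the mass of the principally polarized superspecial abelian fourfolds in characteristic 7 is less than $1/4$. This replaces the search through all curves of genus 4 by a study of automorphism groups of prime order and of order 4. For Theorem A, we use the method of [FGT] in one short step, but not their classification, and we obtain the normal form directly over $\mathbb F_{25}$. No result of [KH] is used.

## 2. Standard tools

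Let $k=\overline{\mathbb F}_p$. Besides textbook curve theory, we use five general results.

**(T1) Cartier criterion** [N, Theorem 4.1]. A curve $C/k$ is superspecial if and only if the Cartier operator vanishes on $H^0(C,\Omega_C)$. Equivalently, every regular differential is exact, or again $H^0(C,\Omega_C)=H^0(C,d\mathcal O_C)$.

**(T2) Descent** [E, proof of Theorem 1.1]. A superspecial curve over an algebraically closed field of characteristic $p$ has a maximal or minimal model over $\mathbb F_{p^2}$. That is, it has a model whose Frobenius acts on the Jacobian as $-p$ or as $p$. In particular, it suffices to prove Theorem B over $k$.

**(T3) Torelli** [S2]. If $C/k$ is non-hyperelliptic of genus at least 3, with polarized Jacobian $(J,\Theta)$, then $\operatorname{Aut}(J,\Theta)=\{\pm1\}\times\operatorname{Aut}(C)$.

**(T4) Mass formula** ([E, p. 159] and [HI, Proposition 9]; see [Y, Theorem 3.1]). Summing over the isomorphism classes of principally polarized superspecial abelian varieties of dimension $g$ over $k$,
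$$\sum_{(A,\lambda)}\frac1{|\operatorname{Aut}(A,\lambda)|}=\prod_{i=1}^g\frac{|\zeta(1-2i)|}{2}\,\bigl(p^i+(-1)^i\bigr).$$

**(T5) Counting inflection points** [SV, §1]. Take a base-point-free linear series of degree $d$ and dimension $r$ on a curve of genus $g$. Let $\varepsilon_0<\dots<\varepsilon_r$ be its vanishing orders at a general point. Then at most $(\varepsilon_0+\dots+\varepsilon_r)(2g-2)+(r+1)d$ points have a different sequence of vanishing orders.

From now on, $p\in\{5,7\}$ and $C/k$ is a superspecial curve of genus 4, with Jacobian $J$ and canonical class $K$. Fix a model as in (T2), and let $F\colon C\to C$ be its $p^2$-power Frobenius. The map $F$ is bijective on $C(k)$. We call a point $P$ *rational* if $FP=P$.

The following facts are well known. For (c), see [RS] and [FGT].

**Lemma 1.**

(a) *No regular differential on $C$ has a zero of order exactly $p-1$. In particular, $C$ is not hyperelliptic.*

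(b) *Let $t,z\in k(C)^\times$ with $dt\ne0$, and let $\varphi\in k[t]$. If $z^{-p}\varphi\,dt$ is regular, then the coefficient of $t^{p-1}$ in $\varphi$ is zero.*

(c) *Frobenius acts on $J$ as $-p$. There are $66$ rational points if $p=5$, and $106$ if $p=7$. There is a divisor class $D$ such that*
$$pP+FP\sim D\qquad\text{for all }P\in C(k).\tag{1}$$

*Proof.* (a) The derivative of a Laurent series in $t$ has no term in $t^{p-1}$, so the first claim follows from (T1). At a Weierstrass point of a hyperelliptic curve of genus 4, the regular differentials have orders $0,2,4,6$, and this list contains $p-1$.

(b) By (T1), $z^{-p}\varphi\,dt=d\psi$ for some $\psi\in k(C)$, so $\varphi=d(z^p\psi)/dt$. Since $(d/dt)^p=0$ on $k(C)$, the $(p-1)$-st derivative of $\varphi$ vanishes. Its constant term is $(p-1)!$ times the coefficient in question.

(c) If Frobenius acted as $p$, there would be $p^2+1-8p<0$ rational points. So it acts as $-p$, and there are $p^2+1+8p$ rational points. Applying Frobenius to the class of $P-Q$ gives $pP+FP\sim pQ+FQ$. ∎

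## 3. Characteristic 7: proof of Theorem B

Let $p=7$. The values of $|\zeta|$ at $-1,-3,-5,-7$ are $\frac1{12},\frac1{120},\frac1{252},\frac1{240}$. The polarized Jacobian of $C$ contributes one term to the sum in (T4), so (T3) gives
$$\frac1{2\,|\operatorname{Aut}(C)|}\ \le\ \frac{6}{24}\cdot\frac{50}{240}\cdot\frac{342}{504}\cdot\frac{2402}{480}=\frac{22819}{129024}<\frac14 .$$
Thus $|\operatorname{Aut}(C)|\ge3$. Hence $\operatorname{Aut}(C)$ contains an element of odd prime order or a subgroup of order 4. Lemmas 2 and 4 below exclude both.

Every endomorphism of $J$ commutes with the Frobenius $-7$, and so is defined over $\mathbb F_{49}$. Since $\operatorname{Aut}(C)$ acts faithfully on $J$, every automorphism of $C$ is also defined over $\mathbb F_{49}$. In particular, it commutes with $F$ and permutes the 106 rational points.

**Lemma 2.** *$C$ has no automorphism of odd prime order.*

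*Proof.* Let $\sigma$ have odd prime order $\ell$, and let $h$ be the genus of $C/\langle\sigma\rangle$. The Riemann–Hurwitz formula reads
$$6=\ell(2h-2)+(\ell-1)r.$$
If $\ell\ne7$, then $r$ is the number of fixed points. If $\ell=7$, the ramification is wild and each fixed point contributes at least 2 to $r$. This excludes the solution $(\ell,h,r)=(7,1,1)$. The remaining solutions are
$$(3,2,0),\qquad(5,0,4),\qquad(3,0,6),\qquad(3,1,3).$$

*Cases $(3,2,0)$ and $(5,0,4)$.* Since $\ell\nmid106$, some rational point is fixed. In the first case this contradicts $r=0$. In the second, $\sigma$ acts on the tangent line at that point by a primitive fifth root of unity in $\mathbb F_{49}$. This is impossible because $5\nmid48$.

*Case $(3,0,6)$.* Let $L$ be the class of a fibre of $C\to C/\langle\sigma\rangle\cong\mathbf P^1$. Each of the six fixed points $P$ satisfies $3P\sim L$, so $P+FP\sim D-2L$ by (1). As $C$ is not hyperelliptic, the degree 2 class $D-2L$ contains at most one effective divisor. That divisor cannot contain six distinct points.

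*Case $(3,1,3)$.* We use a construction of Serre [S1]. The exact sequence
$$0\to\mathcal O_C\xrightarrow{\ f\mapsto f^7\ }\mathcal O_C\xrightarrow{\ d\ }d\mathcal O_C\to0$$
and (T1) give a connecting map $\delta\colon H^0(C,\Omega_C)\to H^1(C,\mathcal O_C)$. It is injective, because $d$ kills the constants. It commutes with $\sigma^*$ and satisfies $\delta(c^7\omega)=c\,\delta(\omega)$ for $c\in k$.

The cube roots of unity $1,2,4$ lie in $\mathbb F_7$, so $\delta$ preserves the eigenvalues of $\sigma^*$. Let $n_\lambda$ be the multiplicity of the eigenvalue $\lambda$ on $H^0(C,\Omega_C)$. By Serre duality, its multiplicity on $H^1(C,\mathcal O_C)$ is $n_{1/\lambda}$. Hence $n_2\le n_4\le n_2$. But $n_2+n_4=4-h=3$ is odd. ∎

**Lemma 3.** *Every involution of $C$ has exactly two fixed points.*

*Proof.* An involution $\sigma$ with quotient of genus $h$ has $10-4h$ fixed points, and $h\neq0$ by Lemma 1(a). It remains to exclude $h=1$. In that case let $\pi\colon C\to E$ be the quotient map. There are six fixed points, and $F$ permutes them.

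We first show that all six are rational. Suppose that $P$ is fixed by $\sigma$ and $FP\ne P$. Choose a fixed point $Q\notin\{P,FP\}$. By (1), there is a function $\psi$ with
$$\operatorname{div}\psi=7P+FP-7Q-FQ.$$
This divisor is $\sigma$-invariant, so $\sigma^*\psi=\pm\psi$. Evaluating at a fixed point outside its support shows that the sign is $+$. Thus $\psi\in k(E)$, and $\psi$ has even order at every fixed point. But its order at $FP$ is 1, a contradiction.

Applying (1) to a fixed point $P_0$ now gives $D\sim8P_0=\pi^*A$, where $A=4\,\pi(P_0)$.

The Jacobian of $E$ is a quotient of $J$ over $\mathbb F_{49}$. So its Frobenius is $-7$, and $E$ has 64 rational points. The rational points of $C$ lie over only $6+100/2=56$ of them. Let $e$ be one of the others. Its fibre is $P+FP$, with $FP=\sigma P\ne P$. By (1),
$$6P\sim D-\pi^*e\sim\pi^*(A-e).$$
We have $h^0(E,A-e)=3$. The divisor $6P$ is not $\sigma$-invariant, so it is not the pullback of a member of $|A-e|$. Hence $h^0(C,6P)\ge4$, and $6P\sim K$ by Riemann–Roch. This contradicts Lemma 1(a). ∎

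**Lemma 4.** *$\operatorname{Aut}(C)$ has no subgroup of order $4$.*

*Proof.* Let $G$ be such a subgroup, and let $h$ be the genus of $E=C/G$. Then
$$6=8(h-1)+\sum_{P\in C}\bigl(|G_P|-1\bigr).$$
By Lemma 3, the sum is at most 6, whether or not $G$ is cyclic. So the sum equals 6 and $h=1$.

*Step 1: we may assume that $G\cong(\mathbb Z/2)^2$.* Suppose that $G$ is cyclic. Then $C\to E$ is totally ramified over two points $e_1,e_2$ and unramified elsewhere. Write $k(C)=k(E)(y)$ with $y^4=\varphi\in k(E)$. The order of $\varphi$ is odd at $e_1,e_2$ and divisible by 4 elsewhere. After renumbering,
$$\operatorname{div}\varphi=(e_1)-(e_2)+4Z,\qquad\deg Z=0.$$

Choose the origin of $E$ so that $\iota=[-1]$ exchanges $e_1$ and $e_2$. Since $E(k)$ is divisible, $Z\sim(s)-(\iota s)$ for some point $s$. Multiplying $y$ by a function on $E$, we may assume that $Z=(s)-(\iota s)$.

Then $\varphi\cdot\iota^*\varphi$ is constant, and we scale $y$ so that this constant is 1. Now $\iota$ lifts to an involution of $C$ sending $y$ to $1/y$. This lift commutes with the involution $y\mapsto-y$ in $G$, and together they generate a group $(\mathbb Z/2)^2$. We replace $G$ by this group, and $E$ by the corresponding quotient.

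*Step 2: three points with sum zero.* Write $G=\{1,\sigma_1,\sigma_2,\sigma_3\}$, with indices taken modulo 3. Point stabilizers are cyclic, since the action is tame. So $C\to E$ has three distinct branch points $e_1,e_2,e_3$, where $e_i$ is the image of the two fixed points of $\sigma_i$.

The double cover $C/\langle\sigma_i\rangle\to E$ is branched exactly at $e_{i+1}$ and $e_{i+2}$. Every divisor of degree 1 on $E$ is equivalent to a point. So the function field of this cover is $k(E)(y_i)$, where $y_i^2\in k(E)$ and
$$\operatorname{div}_E(y_i^2)=(e_{i+1})+(e_{i+2})-2(m_i)\tag{2}$$
for some point $m_i$.

Each $\sigma_i$ fixes $y_i$ and negates the other two. Hence $y_1y_2y_3\in k(E)$, and its divisor is $\sum(e_i)-\sum(m_i)$. Let $t_i\in\operatorname{Pic}^0(E)$ be the class of $(e_{i+1})-(m_i)$. Then
$$t_1+t_2+t_3=0.\tag{3}$$
By (2), the class of $(e_{i+2})-(m_i)$ is $-t_i$. In particular $2t_i\ne0$.

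*Step 3: locating the three points.* The elliptic curve $\operatorname{Pic}^0(E)$ is a quotient of $J$, so it is supersingular. The only supersingular $j$-invariant in characteristic 7 is 1728. We may therefore fix an identification of $\operatorname{Pic}^0(E)$ with
$$E_0\colon\ v^2=u^3-u.$$
We claim that $u(t_i)=\pm2$ for each $i$.

Put $a=u(t_i)$. Since $2t_i\neq0$, we have $a\in k\setminus\{0,\pm1\}$. Identify $E$ with $E_0$ by $e\mapsto[(e)-(m_i)]$. By (2), we can scale $y_i$ so that $y_i^2=u-a$. Then $z=vy_i$ satisfies
$$z^2=q(u):=(u^3-u)(u-a).$$
The differential $du/z=z^{-7}q(u)^3\,du$ is regular on this curve of genus 1, and hence on $C$. Also $du\neq0$ on $C$, since $[k(C):k(u)]=8$. By Lemma 1(b), the coefficient of $u^6$ in
$$q(u)^3=u^3\,(-1+3u^2-3u^4+u^6)\,(u^3-3au^2+3a^2u-a^3)$$
is zero. This coefficient is $9a^2-1$, so $a=\pm2$, as claimed.

Two of the three points therefore have the same $u$-coordinate, say $t_1=\pm t_2$. Since $t_3\ne0$, equation (3) forces $t_1=t_2$ and $t_3=-2t_1$. With $a=u(t_1)=\pm2$, the duplication formula gives
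$$u(t_3)=\frac{(a^2+1)^2}{4(a^3-a)}=\pm\frac{25}{24}=\mp1.$$
This contradicts the claim. ∎

This completes the proof of Theorem B.

## 4. Characteristic 5: proof of Theorem A

Let $p=5$. Let $X$ be a superspecial curve of genus 4 over $\mathbb F_{25}$, and put $C=X_k$. Steps 1 and 2 prove geometric statements about $C$. They use the model fixed in Section 2, which need not be $X$.

**Step 1: $D\sim K$.**

Suppose not. By Riemann–Roch, $|D|$ then has degree 6 and dimension 2. By (1), it has no base point.

At a non-rational point $P$, its members $5F^{-1}P+P$ and $5P+FP$ have multiplicities 1 and 5. So the vanishing orders at a general point are $0,1,5$. At each of the 66 rational points the orders are different, since $6P\in|D|$. But (T5) allows at most $6\cdot6+3\cdot6=54$ such points, a contradiction.

**Step 2: the trigonal map is totally ramified at six points.**

The non-hyperelliptic curve $C$ of genus 4 has a pencil $|L|$ of degree 3. Both $|L|$ and $|K-L|$ are base-point-free pencils.

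Let $P$ be any ramification point of $|L|$, say $2P+Q\in|L|$. Then $K-2P\sim(K-L)+Q$ and $h^0(K-2P)=2=h^0(K-L)$. So the fixed part of $|K-2P|$ is exactly $Q$.

By Step 1, $3P+FP\in|K-2P|$. Hence $Q\in\{P,FP\}$, and we can write $P+FP=Q+Q'$. Then $2P+Q'\in|K-L|$. Exchanging the roles of $L$ and $K-L$ shows that the fixed part of $|K-2P|$ is exactly $Q'$. Therefore $Q=Q'=P$, and
$$L\sim3P\sim K-L.$$

Thus $K\sim2L$, and every ramification point of $|L|$ has index 3. By Riemann–Hurwitz there are exactly six of them.

**Step 3: the equation over $\mathbb F_{25}$.**

The canonical model of $X$ is the complete intersection of a quadric and a cubic over $\mathbb F_{25}$. Since $K\sim2L$, the quadric is a cone over a smooth conic, and projection from the vertex is the map given by $|L|$.

The conic is isomorphic to $\mathbf P^1$ over $\mathbb F_{25}$, so it has 26 points over that field. Choose a coordinate $t$ on it, defined over $\mathbb F_{25}$, such that $t=\infty$ is not one of the six branch points. Choose coordinates on $\mathbf P^3$ over $\mathbb F_{25}$ so that the vertex is $(1:0:0:0)$ and the conic is parametrized by
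$$(y:z:w)=(2t^2:t:1).$$
The cone is then $2yw+z^2=0$.

Since $X$ is a smooth complete intersection, it misses the vertex. So the cubic contains $x^3$. After scaling and completing the cube, it becomes
$$x^3+A(y,z,w)\,x+B(y,z,w).$$
Over each branch point this polynomial in $x$ has a triple root, which must be 0. So the quadratic form $A$ vanishes at six points of the conic. By Bézout's theorem, $A$ is a multiple of $2yw+z^2$, and we may take $A=0$.

Thus $X$ has the affine equation
$$x^3+f(t)=0,\qquad f(t)=B(2t^2,t,1)=\sum_{i=0}^6f_it^i.$$
The roots of $f$ are the six branch points, so $f$ is squarefree of degree 6. Since $6\neq0$ in $\mathbb F_{25}$, we can translate $t$ to arrange that $f_5=0$.

For $j=0,1,2$, consider the differential
$$\frac{t^j\,dt}{x^2}=-x^{-5}\,t^jf(t)\,dt.$$
Above a root of $f$, both $dt$ and $x^2$ have order 2. Above $\infty$, the differential has order $2-j$. So it is regular, and Lemma 1(b) gives $f_4=f_3=f_2=0$. Hence
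$$f=f_6t^6+f_1t+f_0,\qquad f_6\ne0.$$
Also $f_0\ne0$, because $t(f_6t^5+f_1)$ has a multiple root in characteristic 5.

Finally, $2\,(2t^2)^3=t^6$, so
$$B\equiv 2f_6\,y^3+f_0\,w^3+f_1\,zw^2\pmod{2yw+z^2}.$$
This proves Theorem A, with $(a_1,a_2,a_3)=(2f_6,f_0,f_1)$. ∎

**Remark.** The converse of Theorem A and the uniqueness over $k$ follow quickly.

If $f=f_6t^6+f_1t+f_0$ with $f_6f_0\ne0$, then $f-tf'=f_0$, so $f$ is squarefree. The regular differentials on $x^3+f=0$ are spanned by the three above and $dt/x=-x^{-10}f^3\,dt$. No exponent occurring in $f$, $tf$, $t^2f$ or $f^3$ is congruent to 4 modulo 5. So all regular differentials are exact, and the curve is superspecial by (T1).

The space of binary sextics corresponding to $\langle1,t,t^5,t^6\rangle$ is spanned by the products $l_1^5l_2$ of linear forms, so it is stable under $\mathrm{GL}_2(k)$. Moving three roots of $f$ to $0,1,\infty$ shows that every such curve is isomorphic over $k$ to $x^3=t^5-t$.

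## References

[E] T. Ekedahl, *On supersingular curves and abelian varieties*, Math. Scand. 60 (1987), 151–178.

[FGT] R. Fuhrmann, A. Garcia and F. Torres, *On maximal curves*, J. Number Theory 67 (1997), 29–51.

[HI] K. Hashimoto and T. Ibukiyama, *On class numbers of positive definite binary quaternion hermitian forms*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 549–601.

[KH] M. Kudo and S. Harashita, *Superspecial curves of genus 4 in small characteristic*, Finite Fields Appl. 45 (2017), 131–169; arXiv:1607.01114.

[KH2] M. Kudo and S. Harashita, *Enumerating superspecial curves of genus 4 over prime fields*, arXiv:1702.05313.

[N] N. O. Nygaard, *Slopes of powers of Frobenius on crystalline cohomology*, Ann. Sci. École Norm. Sup. (4) 14 (1981), 369–401.

[O] R. Ohashi, *Generalized Howe curves of genus 4, 5, and 6 with completely decomposable Jacobians*, arXiv:2604.18074.

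[RS] H.-G. Rück and H. Stichtenoth, *A characterization of Hermitian function fields over finite fields*, J. Reine Angew. Math. 457 (1994), 185–188.

[S1] J.-P. Serre, *Sur la topologie des variétés algébriques en caractéristique p*, Symposium Internacional de Topología Algebraica, Mexico, 1958, 24–53.

[S2] J.-P. Serre, appendix to K. Lauter, *Geometric methods for improving the upper bounds on the number of rational points on algebraic curves over finite fields*, J. Algebraic Geom. 10 (2001), 19–36.

[SV] K.-O. Stöhr and J. F. Voloch, *Weierstrass points and curves over finite fields*, Proc. London Math. Soc. (3) 52 (1986), 1–19.

[Y] C.-F. Yu, *The supersingular loci and mass formulas on Siegel modular varieties*, Doc. Math. 11 (2006), 449–468.
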